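\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Kb}{\bar K^{*0}}
\newcommand{\Ks}{K^{*0}}
\newcommand{\Otwo}{{\cal O}_2}
\newcommand{\Adir}{{\cal A}_{\rm CP}^{\rm dir}}
\newcommand{\Amix}{{\cal A}_{\rm CP}^{\rm mix}}

\begin{document}
\title{CKM angles from non-leptonic B decays\\
without first-order SU(3) breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present an SU(3) determination of the CKM angle $\gamma$ in which the
corrections linear in the strange-quark mass cancel, whether they factorize
or not. Penguin annihilation and flavour-singlet amplitudes cancel at the
same order. The penguin of $B_d\to\rho^+\rho^-$ is fixed by a double ratio of
the measured decays $B_d\to\Ks\Kb$ and $B_d\to\Ks(\rho^0,\omega,\phi)$. The
remainder is of second order in SU(3) breaking and Zweig-rule violation. With
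the usual choice among discrete solutions, present data give
$\gamma=(67.4\pm3.4_{\rm exp}\pm1.0_{\rm th})^\circ$. We also obtain $\alpha$
and $\beta$ allowing for New Physics in the mixing, and show that the double
ratio is protected against New Physics in gluonic penguins.

\medskip\noindent
PACS: 13.25.Hw, 11.30.Er, 11.30.Hv
\end{abstract}

\section{Introduction}

Charmless B decays measure the CKM angle $\gamma$ through amplitudes that
contain loops. They therefore complement the tree decays $B\to DK$, which give
$\gamma=(62.8\pm2.6)^\circ$~\cite{tree}. The price is a penguin amplitude,
which flavour symmetry allows one to take from another channel.

The best known strategy relates $B_d\to\pi^+\pi^-$ to
$B_s\to K^+K^-$~\cite{uspin}. With $B_d\to\pi^\mp K^\pm$ in place of the $B_s$
mode, Matias obtained $32^\circ\lesssim\gamma\lesssim75^\circ$, and a further
$\pm5^\circ$ for a U-spin breaking of 20\%~\cite{matias}. Later analyses with
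$B_s$ data found $(63.5^{+7.2}_{-6.7})^\circ$~\cite{lhcb14} and
$(65^{+11}_{-7})^\circ$~\cite{fjv}. More data will not remove the theoretical
part of these errors. Once general U-spin breaking is allowed, it can absorb a
change of $\gamma$~\cite{rpi}.

One can reduce the damage by moving to $B_d\to\rho^+\rho^-$, whose penguin is
much smaller. Beneke, Gronau, Rohrer and Spranger took this penguin from
$B^+\to\Ks\rho^+$, with a theoretical error of $(^{+1.2}_{-3.9})^\circ$ on
$\alpha$~\cite{bgrs}. Bartsch, Buchalla and Kraus took it from
$B_d\to\Ks\Kb$~\cite{bbk}. These two works are the closest to ours. Both
relations are broken at first order in $m_s$, and the breaking has to be
estimated from factorization. The double ratios of Datta and
London~\cite{datta} likewise remove its factorizable part. This has become a
real concern: the ratio of the longitudinal $B_s$ and $B_d$ rates into $\Ks\Kb$
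is measured to be five times smaller than predicted~\cite{lhcbKK} (see
also~\cite{vvfit}).

Here we show that the whole first-order term can be taken from data. The
result is a second-order sum rule in the spirit of~\cite{sumrules}. It uses the
$\phi$ as an $s\bar s$ probe and, following an idea found in~\cite{atwood}, the
$\rho^0$ and $\omega$ together as a $d\bar d$ probe. To our knowledge it has not
been given before. We derive the order of the remainder from the power counting
stated in subsection~\ref{sec:proof}. Its numerical size is an estimate, which
we check against data with a second sum rule.

\section{CKM angle $\gamma$ from $B_d\to\rho^+\rho^-$, $B_d\to\Ks\Kb$ and
$B_d\to\Ks(\rho^0,\omega,\phi)$}
\label{sec:gamma}

All vector mesons below are longitudinally polarized and are treated as narrow
resonances. We denote by $\Gamma_f=(|A_f|^2+|\bar A_f|^2)/2$ the CP-averaged
squared amplitude. For the two $b\to d$ modes, $\rho^+\rho^-$ ($f=\rho\rho$)
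and $\Ks\Kb$ ($f=KK$), CKM unitarity gives
\begin{equation}\label{amp}
A_f=T_f\,e^{i\gamma}+P_f,\qquad \bar A_f=T_f\,e^{-i\gamma}+P_f ,
\end{equation}
where $T_f=NR_b\,t_f$ and $P_f=-N p_f$. Here $N=|V_{cb}V_{cd}|$,
$R_b=|V_{ub}V_{ud}|/N$, and $t_f$, $p_f$ are hadronic matrix elements. The
time-dependent CP asymmetries determine $D_f$ and $\gamma_f$, defined by
$A_f\bar A_f^*=\Gamma_fD_fe^{2i\gamma_f}$:
\begin{equation}\label{asym}
D_f=\sqrt{1-(\Adir)^2},\qquad \Amix=D_f\sin(\phi_d+2\gamma_f).
\end{equation}
The angle $\phi_d$ is the $B_d$ mixing phase. In the experimental notation,
$\Adir=C$ and $\Amix=-S$.

The combination $\bar A_fe^{i\gamma}-A_fe^{-i\gamma}=2iP_f\sin\gamma$ does not
contain $T_f$. Its squared modulus gives the known identity~\cite{charles}
\begin{equation}\label{w}
|P_f|^2\sin^2\gamma=\Gamma_f\,w_f(\gamma),\qquad
w_f(\gamma)\equiv\frac{1-D_f\cos2(\gamma-\gamma_f)}{2}.
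\end{equation}
Hence $\gamma$ is fixed by one hadronic number, $|P_{\rho\rho}/P_{KK}|$.

The two penguins differ in the quark pair that is created, $u\bar u$ in one
case and $s\bar s$ in the other. The effect of this replacement can be measured
in $b\to s$ decays. For this purpose we introduce the observables
\begin{equation}\label{HV}
K\equiv\frac{\Gamma_{\Ks\rho^0}+\Gamma_{\Ks\omega}+I}{\Gamma_{\Ks\phi}-I},
\qquad
H_V\equiv K\,\frac{\Gamma_{KK}}{\Gamma_{\rho\rho}} ,
\end{equation}
where $I\equiv2\theta_V(\Gamma_{\Ks\omega}\Gamma_{\Ks\phi})^{1/2}$ corrects for
the small $\omega$--$\phi$ mixing angle $\theta_V$. Our main result is
\begin{equation}\label{main}
\boxed{\;w_{\rho\rho}(\gamma)=\xi_V^2\,H_V\,w_{KK}(\gamma),\qquad
\xi_V=1+{\cal O}(\varepsilon^2,\varepsilon\eta,\eta^2)\;}
\end{equation}
where $\varepsilon$ measures SU(3) breaking and $\eta$ measures the suppressed
topologies. A small electroweak term has been set aside and is estimated in
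subsection~\ref{sec:small}. All five channels are $B_d$ decays. No form factor,
CKM modulus, lifetime ratio or production fraction appears in
Eq.~(\ref{main}).

\subsection{Cancellation of the first-order terms}
\label{sec:proof}

The matrix elements $p_f$ are those of the operator that multiplies
$V_{cb}^*V_{cq}$ in a $\bar b\to\bar q$ transition, $q=d,s$. Its charm,
QCD-penguin and dipole parts are flavour triplets. In the electroweak penguins
we write the light-quark charges as $e_{q'}=-\frac13+\delta_{q'u}$. The first
term is again a triplet. So is the second, if its $u$ quarks close into a loop.
What is left requires a valence $u\bar u$ pair in the final state. Its
contribution to $\rho^+\rho^-$ is the term that we have set aside.

We describe each final meson by a $3\times3$ matrix $M$, where $M_{ab}$ is its
$\bar q_aq_b$ component. The unit vectors $h$ and $b$ give the flavours of
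$\bar q$ and of the spectator. The amplitude has as many upper as lower flavour
indices, so every SU(3) invariant is a sum of products of Kronecker deltas. For
two longitudinal mesons it is also symmetric under $M_1\leftrightarrow M_2$.
The most general triplet amplitude in the SU(3) limit is therefore
\begin{align}\label{su3}
p=p_0\Big\{&\,hM_1M_2b+hM_2M_1b+e\,(hb)\,{\rm tr}(M_1M_2)\nonumber\\
&+s\,\big[(hM_1b)\,{\rm tr}M_2+(hM_2b)\,{\rm tr}M_1\big]
+s'\,(hb)\,{\rm tr}M_1\,{\rm tr}M_2\Big\}.
\end{align}
The first two terms are the ordinary penguin. They include charm loops,
rescattering and all annihilation graphs with the same flavour flow. The
coefficient $e$ describes penguin annihilation with a disconnected spectator,
and $s$, $s'$ describe the emission of flavour singlets.

Besides isospin symmetry for $p$, we make two assumptions.
\begin{itemize}
\item[(i)] In the basis $u\bar u$, $d\bar d$, $s\bar s$, each topology can be
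expanded in $m_s-m_d$, with relative corrections of order $\varepsilon$, as
in~\cite{ghlr}.
\item[(ii)] The Zweig rule holds: $e$, $s$ and $\theta_V$ are at most of order
$\eta$, and $s'={\cal O}(\eta^2)$. The amplitude for $B_d\to\Ks(u\bar u)$,
which has no ordinary penguin, is also of relative order $\eta$. It consists of
a singlet term, an electroweak term, and a tree that is both CKM and colour
suppressed.
\end{itemize}
We expect $\varepsilon\sim\eta\sim0.3$, and write $\Otwo$ for
${\cal O}(\varepsilon^2,\varepsilon\eta,\eta^2)$. Neither factorization nor a
heavy-quark expansion is assumed.

At first order, the spurion $X={\rm diag}(0,0,1)$ is inserted once in
Eq.~(\ref{su3}) in all possible ways. A factor ${\rm tr}X$ only redefines the
coefficients. Insertions in the $e$, $s$ and $s'$ terms are $\Otwo$ or smaller.
There remain $hXM_1M_2b$, $hM_1XM_2b$ and $hM_1M_2Xb$. They act on the antiquark
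from the weak vertex, on the created pair and on the spectator, respectively.
We give them arbitrary complex coefficients $x_1$, $x_2$, $x_3$ of order
$\varepsilon$.

Let $p_d$ and $p_s$ refer to $B_d\to\Ks(d\bar d)$ and $B_d\to\Ks(s\bar s)$. Up
to $\Otwo$ we then have
\begin{equation}\label{four}
\begin{aligned}
p_{\rho\rho}&=p_0\,(1+e), &\qquad p_d&=p_0\,(1+x_1+s),\\
p_{KK}&=p_0\,(1+x_2+e), & p_s&=p_0\,(1+x_1+x_2+s).
\end{aligned}
\end{equation}
Both $p_{\rho\rho}/p_{KK}$ and $p_d/p_s$ equal $1-x_2+\Otwo$, so that
\begin{equation}\label{cross}
\frac{p_{\rho\rho}}{p_{KK}}=\frac{p_d}{p_s}\,(1+\Otwo).
\end{equation}

It remains to express $|p_d/p_s|$ through rates. Let $A_a$ be the full
amplitude for $B_d\to\Ks(a\bar a)$. For $a=d,s$ we have
$A_a=V_{cb}^*V_{cs}\,p_a+V_{ub}^*V_{us}\,t_a$. These two states have no valence
$u$ quark, so $t_a$ is also a triplet amplitude of the form~(\ref{su3}), and
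$t_d/p_d-t_s/p_s={\cal O}(\varepsilon)$. This difference is multiplied by
$|V_{ub}V_{us}/V_{cb}V_{cs}|\simeq0.02<\eta$. Therefore
\begin{equation}\label{ds}
A_d/A_s=(p_d/p_s)\,(1+\Otwo),
\end{equation}
and the same holds for the CP-conjugate decays.

With $n=(u\bar u+d\bar d)/\sqrt2$, the physical mesons are
$$
\rho^0=\frac{u\bar u-d\bar d}{\sqrt2},\qquad
\omega=n\cos\theta_V-s\bar s\,\sin\theta_V,\qquad
\phi=n\sin\theta_V+s\bar s\,\cos\theta_V .
$$
Inverting this rotation gives, up to terms in $\theta_V^2$,
\begin{equation}\label{rot}
\begin{aligned}
|A_d|^2+|A_u|^2&=|A_\rho|^2+|A_\omega|^2
+2\theta_V\,{\rm Re}(A_\omega A_\phi^*),\\
|A_s|^2&=|A_\phi|^2-2\theta_V\,{\rm Re}(A_\omega A_\phi^*).
\end{aligned}
\end{equation}
The amplitude $A_u$ affects the $\rho^0$ and $\omega$ rates separately at first
order. In their sum it appears only through $|A_u/A_d|^2=\Otwo$. At zeroth
order $A_\phi=\sqrt2A_\omega$, so the CP average of
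$2\theta_V{\rm Re}(A_\omega A_\phi^*)$ can be replaced by $I$, again with an
error $\Otwo$. Equations~(\ref{ds}) and~(\ref{rot}) thus give
$K=|p_d/p_s|^2(1+\Otwo)$. By Eq.~(\ref{cross}),
\begin{equation}\label{xi}
\xi_V\equiv\frac{1}{\sqrt K}\left|\frac{P_{\rho\rho}}{P_{KK}}\right|=1+\Otwo .
\end{equation}
Inserting Eq.~(\ref{w}) for both channels yields Eq.~(\ref{main}).

The same expansion shows what is left in the earlier methods. The ratio of the
required penguin to that of the control channel is:
\begin{center}
\begin{tabular}{lll}
\hline
Decay & Control channel & Ratio up to $\Otwo$\\
\hline
$\pi^+\pi^-$ & $B_d\to\pi^-K^+$~\cite{matias} & $1-x_1+e$\\
$\pi^+\pi^-$ & $B_s\to K^+K^-$~\cite{uspin,lhcb14,fjv} & $1-x_1-x_3$\\
$\rho^+\rho^-$ & $B^+\to\Ks\rho^+$~\cite{bgrs} & $1-x_1+e$\\
$\rho^+\rho^-$ & $B_d\to\Ks\Kb$~\cite{bbk} & $1-x_2$\\
$\rho^+\rho^-$ & double ratio, Eq.~(\ref{xi}) & $1$\\
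\hline
\end{tabular}
\end{center}
The first two rows have their own, pseudoscalar, coefficients. There is no
conflict with the obstruction of~\cite{rpi}, because assumption~(ii) adds
information that the symmetry alone does not contain. This assumption is also
the reason to use vector mesons, since the Zweig rule works poorly for the
pseudoscalar nonet.

\subsection{Result for the CKM angle $\gamma$}
\label{sec:result}

Equation~(\ref{main}) is linear in $\cos2\gamma$ and $\sin2\gamma$. With
$k=\xi_V^2H_V$ and
$Z=D_{\rho\rho}e^{2i\gamma_{\rho\rho}}-kD_{KK}e^{2i\gamma_{KK}}$, it reads
${\rm Re}(Ze^{-2i\gamma})=1-k$. Its solution is
\begin{equation}\label{closed}
2\gamma=\arg Z\pm\arccos\frac{1-k}{|Z|}\pmod{360^\circ}.
\end{equation}

The CP asymmetries of $B_d\to\Ks\Kb$ are not yet available, but little depends
on them. Since $w_f=(1-D_f)/2+D_f\sin^2(\gamma-\gamma_f)$ and $w_{KK}\le1$, we
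have for $k\le1/2$
\begin{equation}\label{bound}
\sin^2(\gamma-\gamma_{\rho\rho})
=\frac{k\,w_{KK}-(1-D_{\rho\rho})/2}{D_{\rho\rho}}\le k ,
\end{equation}
a bound of the type introduced in~\cite{charles}. To evaluate $w_{KK}$, write
$t_{KK}=(1+u)\,p_{KK}$, where $u$ measures the difference between the up and
charm loops. Then
$\Gamma_{KK}=|P_{KK}|^2\,[\,1-2R_b\cos\gamma\,{\rm Re}(1+u)+R_b^2|1+u|^2\,]$,
and Eq.~(\ref{w}) gives
\begin{equation}\label{wK}
w_{KK}=\frac{\sin^2\gamma}{\sin^2\gamma+|R_b(1+u)-\cos\gamma|^2}.
\end{equation}
We take $R_b=0.400\pm0.025$ from semileptonic decays~\cite{pdg}. At the
solution found below $\cos\gamma\simeq R_b$. Thus $w_{KK}$ is at its maximum,
$w_{KK}\simeq1$, and depends on $u$ only quadratically.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
Decay & BR $[10^{-6}]$ & $f_L$ & $\Gamma_f$\\
\hline
$B_d\to\rho^+\rho^-$ & & & $27.2\pm1.7$\\
$B_d\to\Ks\Kb$ & $0.47\pm0.06$ & $0.600\pm0.028$ & $0.282\pm0.038$\\
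$B_d\to\Ks\rho^0$ & $3.9\pm1.3$ & $0.173\pm0.026$ & $0.67\pm0.25$\\
$B_d\to\Ks\omega$ & $2.0\pm0.5$ & $0.69\pm0.11$ & $1.38\pm0.41$\\
$B_d\to\Ks\phi$ & $10.0\pm0.5$ & $0.497\pm0.017$ & $4.97\pm0.30$\\
\hline
$B^+\to\Ks\rho^+$ & $9.2\pm1.5$ & $0.48\pm0.08$ & $4.10\pm0.96$\\
$B^+\to K^{*+}\Kb$ & $0.91\pm0.29$ & $0.82\pm0.18$ & $0.69\pm0.27$\\
$B_s\to\Ks\Kb$ & $9.4\pm0.5$ & $0.159\pm0.012$ & $1.49\pm0.14$\\
$B_s\to\phi\phi$ & $18.5\pm1.4$ & $0.379\pm0.008$ & $7.01\pm0.55$\\
\hline
\end{tabular}
\caption{Inputs, rounded and with symmetrized errors. The $\Ks\Kb$ modes are
from~\cite{lhcbKK}, $\rho^+\rho^-$ is our average of~\cite{pdg}
and~\cite{belle2}, and the rest is from~\cite{pdg}. The last column is
$10^6f_L\,{\rm BR}$, multiplied by $\tau_{B_d}/\tau_{B^+}=0.929$ for $B^+$
decays. Phase space cancels in our double ratios to about $0.2\%$. The lower
block is used only in Eq.~(\ref{test}).}
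\label{tab:data}
\end{table}

The rates in Table~\ref{tab:data} and $\theta_V=3.3^\circ$~\cite{kloe} give
$I=0.30$ and
\begin{equation}\label{Hexp}
K=0.50\pm0.12,\qquad H_V=(5.2\pm1.5)\times10^{-3}.
\end{equation}
Errors are propagated linearly and correlations are neglected. Note that $K=1$
in the symmetry limit. The correction that we are taking from data is a 30\%
effect in the amplitude.

For $B_d\to\rho^+\rho^-$ we combine the Belle and BaBar average,
$S=-0.14\pm0.13$ and $C=0.00\pm0.09$~\cite{pdg}, with the Belle~II values
$S=-0.26\pm0.21$ and $C=-0.02\pm0.13$~\cite{belle2}:
$$
\Amix=0.174\pm0.110,\qquad \Adir=-0.006\pm0.074 .
$$
The value $\sin\phi_d=0.709\pm0.011$~\cite{pdg} allows
$\phi_d=(45.2\pm0.9)^\circ$ or $(134.8\pm0.9)^\circ$. Following~\cite{matias},
we call these scenarios A and B. In scenario A, Eq.~(\ref{asym}) gives
$\gamma_{\rho\rho}=(62.4\pm3.2)^\circ$ or $(162.4\pm3.2)^\circ$. Only the first
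value is compatible with the $B\to\pi\pi$
analyses~\cite{matias,lhcb14,fjv}.

One sign is still to be chosen. With $P_{\rho\rho}/T_{\rho\rho}=re^{i\delta}$,
Eq.~(\ref{amp}) shows that $\sin2(\gamma-\gamma_{\rho\rho})$ has the sign of
$\sin\gamma\,(\cos\delta+r\cos\gamma)$. As in~\cite{bgrs} we take
$|\delta|<90^\circ$, which selects $\gamma>\gamma_{\rho\rho}$. For
$\xi_V=1.2\pm0.2$, a range explained in subsection~\ref{sec:xi},
Eq.~(\ref{bound}) gives $\gamma-\gamma_{\rho\rho}=5.0^\circ$. The result is
\begin{equation}\label{result}
\gamma=(67.4\pm3.4_{\rm exp}\pm1.0_{\rm th})^\circ .
\end{equation}
The opposite sign of $\cos\delta$ would give a second solution near
$57.5^\circ$. The experimental error combines $3.2^\circ$ from $\Amix$,
$0.7^\circ$ from $H_V$, $0.6^\circ$ from $\Adir$ and $0.45^\circ$ from $\phi_d$.

The total error, $3.5^\circ$, is about half of that in~\cite{lhcb14} and less
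than half of that in~\cite{fjv}, although still larger than the one from
$B\to DK$. Much of this gain comes from the small penguin of $\rho^+\rho^-$ and
is shared with~\cite{bgrs,bbk}. What Eq.~(\ref{main}) adds is that no
first-order SU(3)-breaking or annihilation term has to be modelled.

\subsection{Sensitivity to $H_V$, $\xi_V$ and small amplitudes}

We now go through the four contributions to the theoretical error in
Eq.~(\ref{result}). They are added in quadrature there. A linear sum gives
$(^{+1.5}_{-1.9})^\circ$.

\subsubsection{$H_V$ and $\omega$--$\phi$ mixing}

The error of $H_V$ is experimental and is dominated by $B_d\to\Ks\omega$. The
only input that is not a B decay rate is $\theta_V$, whose value depends
somewhat on how it is extracted. Varying it by $\pm50\%$ changes $K$ by
$\pm10\%$ and $\gamma$ by $\pm0.24^\circ$.

\subsubsection{Second-order breaking: $\xi_V$}
\label{sec:xi}

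From Eq.~(\ref{bound}), $\partial\gamma/\partial\xi_V\simeq\sqrt{H_V}$, which is
about $4.2^\circ$. A second-order term of natural size, $0.3^2\simeq0.1$, moves
$\gamma$ by $0.4^\circ$. There are two ways to check this size.

\begin{itemize}
\item[a)] In factorization, each ordinary penguin is the decay constant of the
emitted meson times a $B_d\to\rho$ or $B_d\to K^*$ form factor. The form factors
cancel in the double ratio, leaving
$$
\xi_V^{\rm fact}=\frac{f_\rho f_\phi}{f_{K^*}^2}=1.19\pm0.09
$$
for $f_\rho=213(5)$, $f_\phi=233(4)$ and $f_{K^*}=204(7)$~MeV~\cite{bsz}.

\item[b)] The expansion can be tested on penguin-dominated decays alone. In
units of $p_0$ and up to $\Otwo$, Eq.~(\ref{su3}) with its three insertions
gives
$$
\begin{aligned}
p(B^+\to\Ks\rho^+)&=1+x_1, &\quad p(B_s\to\Ks\Kb)&=1+x_1+x_3+e,\\
p(B^+\to K^{*+}\Kb)&=1+x_2, & p(B_s\to\phi\phi)&=2(1+x_1+x_2+x_3+s)+e .
\end{aligned}
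$$
Combine these with Eq.~(\ref{four}), including the factor $1/2$ for identical
particles in $\Gamma_{\phi\phi}$, and form
\begin{equation}\label{test}
\xi_{\rm test}\equiv
\left[\frac{\Gamma_{\phi\phi}}{2(\Gamma_{\Ks\phi}-I)}\right]^{1/2}
\left[\frac{\Gamma_{\Ks\rho^+}}{\Gamma_{B_s\to\Ks\Kb}}\right]^{1/2}
\left[\frac{\Gamma_{KK}}{\Gamma_{K^{*+}\Kb}}\right]^{1/4}.
\end{equation}
The three factors are $|1+x_3+e/2|$, $|1-x_3-e|$ and $|1+e/2|$, so
$\xi_{\rm test}=1+\Otwo$. The $V_{ub}$ terms are CKM suppressed in the first two
factors, and enter the third only quadratically by Eq.~(\ref{wK}). The data
give
$$
\xi_{\rm test}=0.87\times1.66\times0.80=1.15\pm0.20 .
$$
The individual factors depart from one by up to 66\%, while their product is
compatible with one. The test includes the anomalously small $B_s\to\Ks\Kb$
rate.
\end{itemize}

We therefore centre $\xi_V$ on its factorized value and allow $\pm0.2$ around
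it. This is the variation that~\cite{matias,fjv} assign to a first-order
quantity, now applied to a second-order one. It moves $\gamma$ by
$\pm0.83^\circ$, compared with $\pm5^\circ$ in~\cite{matias}. The range is an
estimate and not a bound. Any other choice can be obtained from the slope given
above.

\subsubsection{Up-quark loop and electroweak penguins}
\label{sec:small}

We let $u$ in Eq.~(\ref{wK}) take any complex value with $|u|\le1$. Then
$0.91\le\sqrt{w_{KK}}\le1$ at our solution, which lowers $\gamma$ by at most
$0.45^\circ$. This error disappears once the asymmetries of $B_d\to\Ks\Kb$ are
measured and Eq.~(\ref{closed}) is used.

The electroweak term set aside in subsection~\ref{sec:proof} can be estimated
from its Fierz relation to the tree operators~\cite{ewp}. In $\rho^+\rho^-$ it
is colour suppressed, $|P_{\rm EW}|\simeq(0.013/R_b)\,|T_C|$, where $T_C$ is the
colour-suppressed tree amplitude. We take
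$|T_C/T_{\rho\rho}|\simeq(2\Gamma_{\rho^0\rho^0}/\Gamma_{\rho\rho})^{1/2}
\simeq0.22$, using $\Gamma_{\rho^0\rho^0}=0.67\pm0.12$~\cite{gr}. The effect on
$\gamma$ is then $|P_{\rm EW}/T_{\rho\rho}|\sin\gamma\simeq0.4^\circ$.

Isospin is applied only to the penguin and never to the tree. A violation at the
percent level therefore moves $\gamma$ by less than $0.1^\circ$.

\section{CKM angles $\alpha$ and $\beta$ with and without New Physics}

The determination of $\gamma$ tolerates two kinds of New Physics.
\begin{itemize}
\item {\it In the mixing.} Only the measured $\phi_d$ has been used, and never
the relation $\phi_d=2\beta$. This is the class considered in~\cite{matias}.

\item {\it In gluonic penguins.} Add flavour-triplet operators with arbitrary
weak phases, which may be different for $b\to d$ and $b\to s$. Let $\nu$ be the
size of their amplitudes relative to the SM penguin. In Eq.~(\ref{amp}), $P_f$
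becomes $\sum_jc_j\,p_f^{(j)}$ in $A_f$ and $\sum_jc_j^*\,p_f^{(j)}$ in
$\bar A_f$, so that
$$
4\Gamma_f\,w_f(\gamma)=
\Big|\sum_j\big(c_j^*e^{i\gamma}-c_je^{-i\gamma}\big)\,p_f^{(j)}\Big|^2 .
$$
This is the squared matrix element of a single triplet operator, the same for
both $b\to d$ modes. The two $b\to s$ amplitudes $A_d$ and $A_s$ also share one
triplet operator. Each column of Eq.~(\ref{four}) therefore keeps its form, with
its own coefficients. The normalizations cancel within each column, and the two
values of $x_2$ differ by ${\cal O}(\nu\varepsilon)$. Hence Eqs.~(\ref{main}),
(\ref{closed}) and~(\ref{bound}) survive with a change of $\xi_V$ of order
$\nu\varepsilon$, although Eq.~(\ref{wK}) no longer applies. A method that
equates a $b\to d$ penguin to a $b\to s$ one is affected already at order $\nu$.
\end{itemize}
For the numbers below we allow New Physics in the mixing only. As
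in~\cite{matias}, the triangle is fixed by $\gamma$ and $R_b$:
$$
\tan\beta=\frac{R_b\sin\gamma}{1-R_b\cos\gamma},\qquad
\alpha=180^\circ-\beta-\gamma .
$$

\subsection{Scenario A: $\phi_d=45^\circ$}

Equation~(\ref{result}) leads to
$$
\alpha=(89.0\pm3.8)^\circ,\qquad \beta=(23.6\pm1.6)^\circ,\qquad
\gamma=(67.4\pm3.5)^\circ .
$$
The corresponding ranges in~\cite{matias} were $78^\circ$--$136^\circ$,
$13^\circ$--$27^\circ$ and $32^\circ$--$75^\circ$. A new phase in the mixing is
limited to $\phi_d-2\beta=(-2.0\pm3.2)^\circ$, and $\gamma$ agrees with its
tree-level value at about one standard deviation.

If we impose instead the SM relation $\phi_d=2\beta$, we find
$$
\alpha=(90.0\pm3.3_{\rm exp}\pm1.0_{\rm th})^\circ .
$$
The isospin analysis of $B\to\rho\rho$, which needs no choice of the sign of
$\cos\delta$, gives $(92.6^{+4.5}_{-4.7})^\circ$~\cite{belle2}. Our error is
dominated by $\Amix(B_d\to\rho^+\rho^-)$ and will follow that measurement down
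to about one degree.

\subsection{Scenario B: $\phi_d=135^\circ$}

In this case Eq.~(\ref{asym}) gives $\gamma_{\rho\rho}=17.6^\circ$ or
$117.6^\circ$. The second value lies in the range $105^\circ$--$148^\circ$ found
in~\cite{matias}. Now $\cos\gamma$ is far from $R_b$, so we use only the
inequality in Eq.~(\ref{bound}). It gives
$|\gamma-\gamma_{\rho\rho}|\le5.0^\circ$ for central inputs, for any $u$ and
$\delta$. Including the errors,
$$
109^\circ\lesssim\gamma\lesssim126^\circ .
$$
Both this range and the one around $17.6^\circ$ are far from the tree-level
value~\cite{tree}. Scenario B is therefore excluded, in agreement with the
direct measurement of $\cos\phi_d$~\cite{cos}.

\end{document}
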